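# WHY CAN THE TWO-ARMED BANDIT ALGORITHM BE TRUSTED?

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Lamberton, Pagès and Tarrès on the fallibility and infallibility of the two-armed bandit algorithm, under its original assumptions. The difficult part, infallibility, is reduced to a one-step inequality for $\mathbb E[1/(a+X_n)]$, which is summed once with $a>0$ and once with $a=0$. No coupling, conditioning on the rewards, Borel–Cantelli lemma or zero–one law is needed. The argument also works under a weaker step assumption and bounds the probability of failure explicitly.

**Introduction.** A player has two arms, $A$ and $B$, which pay a reward with unknown probabilities $p_A$ and $p_B$. At time $n+1$ she pulls $A$ with probability $X_n$, and $B$ otherwise. If the chosen arm pays, it takes over a fraction $\gamma_{n+1}$ of the probability assigned to the other one. Thus $X_0=x\in[0,1]$ and

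$$
X_{n+1}=X_n+\gamma_{n+1}\Big((1-X_n)\mathbf 1_{\{U_{n+1}\le X_n\}\cap A_{n+1}}-X_n\mathbf 1_{\{U_{n+1}>X_n\}\cap B_{n+1}}\Big).\tag{1}
$$

Here the $U_n$ are i.i.d. and uniform on $[0,1]$. The pairs $(\mathbf 1_{A_n},\mathbf 1_{B_n})$ form an i.i.d. sequence independent of $(U_n)$, with $\mathbb P(A_n)=p_A$ and $\mathbb P(B_n)=p_B$. The steps are deterministic, and we assume throughout that

$$
\gamma_n\in(0,1),\qquad \Gamma_n:=\gamma_1+\dots+\gamma_n\to+\infty.\tag{2}
$$

When $p_A>p_B$, the desired limit is $1$. The algorithm is called *fallible* from $x$ if it tends to $0$ with positive probability, and *infallible* if this happens for no $x\in(0,1)$.

The procedure goes back to Norman [7] and to Shapiro and Narendra [9]. Its noise vanishes at the repulsive point $0$, so the usual theorems on the avoidance of traps do not apply. Lamberton, Pagès and Tarrès [5] showed that it is nevertheless infallible when $\gamma_n=O(\Gamma_ne^{-p_B\Gamma_n})$.

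Their proof has four stages. A monotone coupling reduces the problem to $p_A=p_B$. Conditioning on the rewards reduces it further to $p_A=p_B=1$. A pathwise lower estimate is then obtained from the conditional Borel–Cantelli lemma, a variance computation and Kolmogorov's zero–one law. Finally, a conditional second moment bound and Lévy's zero–one law exclude the limit $0$.

The later arguments that we know require some regularity of the steps.

- Lamberton and Pagès [4] give a short characterization of fallibility when $0<p_B<p_A<1$ and $\liminf_n(1/\gamma_{n+1}-1/\gamma_n)>p_B-p_A$. They use the conditional bound of [5], which rests on the coupling.
- Tarrès and Vandekerkhove [11] extend the method of [5] to deterministic ergodic rewards, for nonincreasing steps and arms with different means.
- When $p_A=p_B=1$, the algorithm is Pemantle's time-dependent Pólya urn [8]. Sidorova [10] determines when its limit has an atom at $0$, assuming $\gamma_n\asymp1/n$ and a further regularity condition.

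None of these results contains the theorem of [5]. Our aim is to prove all of that theorem by a direct computation of expectations.

We keep the underlying idea of [5]: a path that tends to $0$ must be about as small as $\sum_{k\ge n}\gamma_k^2$, and the algorithm cannot stay that small. The simplification is that both facts are needed only in mean, and that both follow from the same inequality for $1/(a+X_n)$.

Test functions of this type have been used elsewhere. For policy gradient algorithms, Denisov and Walton [3] use the reciprocal of the probability of the best arm, and the corresponding odds ratio appears in the two-armed analysis of [2, 6]. Fractional linear functions are also a classical tool for bounding extinction probabilities of branching processes [1].

Section 1 states the theorem. Sections 2 and 3.1 deal with its two easy parts, by the arguments of [5], which are included for completeness. The new proof is in Section 3.2, and Section 4 records some by-products. Beyond elementary probability, we use only the a.s. convergence of bounded submartingales.

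NOTATION. We write $\mathbb P_x$ and $\mathbb E_x$ when $X_0=x$, and $\mathcal F_n$ for the $\sigma$-field generated by $(U_k,\mathbf 1_{A_k},\mathbf 1_{B_k})_{k\le n}$. The relation $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$. We set

$$
\pi:=p_A-p_B,\qquad h(x):=x(1-x),\qquad r_n:=\gamma_n+\sum_{k\ge n}\gamma_k^2 .
$$

## 1. The theorem

THEOREM 1 (Lamberton, Pagès and Tarrès [5]). *The sequence $(X_n)$ has a $\mathbb P_x$-a.s. limit $X_\infty$, with the following properties.*

(a) *Nature of the limit.*

(i) *Let $0<p_B<p_A\le1$ and $x\in(0,1)$. Then $(X_n)$ is a bounded submartingale, $X_\infty\in\{0,1\}$ a.s., and*

$$
\mathbb P_x(X_\infty=1)=x+\pi\sum_{n\ge0}\gamma_{n+1}\mathbb E_xh(X_n)>x+\pi\gamma_1x(1-x)>x .
$$

*If instead $p_B=0<p_A$, then $(X_n)$ is nondecreasing with limit $1$.*

(ii) *Let $0<p_B=p_A\le 1$ and $x\in(0,1)$. Then $(X_n)$ is a bounded martingale, and $X_\infty$ has the Bernoulli law of parameter $x$ whenever $\sum_n\gamma_n^2=+\infty$. If instead $p_A=p_B=0$, the sequence is constant.*

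(iii) *If $x\in\{0,1\}$, the sequence is a.s. constant.*

(b) *Fallibility. Suppose that*

$$
\sum_{n\ge0}\prod_{k=1}^n(1-p_B\gamma_k)<+\infty.\tag{3}
$$

*Then $\mathbb P_x(X_\infty=0)>0$ for all $x\in[0,1)$. Consequently, for $x\in(0,1)$:*

(i) *if $0<p_B<p_A\le1$, the algorithm is fallible from $x$;*

(ii) *if $0<p_B=p_A\le1$ and $\sum_n\gamma_n^2<+\infty$, each of the events $\{X_\infty=0\}$, $\{X_\infty=1\}$ and $\{0<X_\infty<1\}$ has positive probability.*

(c) *Infallibility. Suppose that $0\le p_B\le p_A\le1$ and*

$$
\gamma_n=O(\Gamma_ne^{-p_B\Gamma_n}).\tag{4}
$$

*Then $\mathbb P_x(X_\infty=0)=0$ for all $x\in(0,1]$. Consequently:*

(i) *if $p_B<p_A$ and $x\in(0,1]$, then $X_\infty=1$ a.s.;*

(ii) *if $p_B=p_A$ and $x\in(0,1)$, then $0<X_\infty<1$ a.s.*

PROOF. The convergence and item (a) are in Proposition 1. The main assertions of (b) and (c) are Propositions 2 and 3. Item (b)(i) is immediate, and (c)(i) follows from (a).

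When $p_A=p_B$, the transition rule (6) below shows that $(1-X_n)$ has the law of the algorithm started from $1-x$. Hence $\mathbb P_x(X_\infty=1)=\mathbb P_{1-x}(X_\infty=0)$. This gives (c)(ii) and, with the last assertion of Proposition 1, also (b)(ii). □

For $p_B>0$, assumption (4) will be used only through its consequence

$$
\sum_{n\ge1}\gamma_n^2<+\infty\qquad\text{and}\qquad\sum_{n\ge1}\frac{\gamma_n}{r_n}\,e^{-p_B\Gamma_n}=+\infty .\tag{5}
$$

For many step sequences, (5) is exactly the negation of (3).

COROLLARY 1. *Let $0<p_B\le p_A\le1$ and $x\in(0,1)$. Suppose that $\sum_{k\ge n}\gamma_k^2=O(\gamma_n)$, as is the case when $\gamma_n\asymp1/n$. Then $\mathbb P_x(X_\infty=0)>0$ if and only if* (3) *holds.*

PROOF. Sufficiency is Proposition 2. If (3) fails, then $\sum_ne^{-p_B\Gamma_n}=+\infty$, because $1-u\le e^{-u}$. Since $\gamma_n/r_n$ is bounded away from $0$, condition (5) holds and Proposition 3 applies. □

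This equivalence is known in the settings of [4] (with square summable steps) and of [10]. For the urn, the corollary shows that the second regularity condition in [10, Theorem 1.2] can be dropped.

## 2. First properties

By (1), conditionally on $\mathcal F_{n-1}$,

$$
X_n=\begin{cases}(1-\gamma_n)X_{n-1}+\gamma_n&\text{with probability }p_AX_{n-1},\\ (1-\gamma_n)X_{n-1}&\text{with probability }p_B(1-X_{n-1}),\\ X_{n-1}&\text{otherwise.}\end{cases}\tag{6}
$$

In particular, $0$ and $1$ are absorbing, and a path started in $(0,1)$ stays there. Moreover, $(X_n)$ is nondecreasing if $p_B=0$, and constant if $p_A=p_B=0$.

PROPOSITION 1. *The sequence $(X_n)$ converges a.s., and Theorem* 1(a) *holds. If $p_A=p_B$, $\sum_n\gamma_n^2<+\infty$ and $x\in(0,1)$, then $\mathbb P_x(0<X_\infty<1)>0$.*

PROOF. By (6), $\mathbb E_x(X_{n+1}-X_n\mid\mathcal F_n)=\pi\gamma_{n+1}h(X_n)$. So $(X_n)$ is a bounded submartingale, martingale or supermartingale, according to the sign of $\pi$. It converges a.s., and

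$$
\mathbb E_xX_\infty=x+\pi\sum_{n\ge0}\gamma_{n+1}\mathbb E_xh(X_n).
$$

Let $\pi>0$. The series is then finite, while $\sum_n\gamma_n=+\infty$ and $\mathbb E_xh(X_n)\to\mathbb E_xh(X_\infty)$. Therefore $h(X_\infty)=0$ a.s., and $\mathbb E_xX_\infty=\mathbb P_x(X_\infty=1)$. For $x\in(0,1)$ every term of the series is positive, which gives the strict inequalities in (a)(i).

Let $\pi=0$. The martingale increment $X_n-X_{n-1}$ has conditional variance $p_B\gamma_n^2h(X_{n-1})$. Hence $\mathbb E_xh(X_n)=(1-p_B\gamma_n^2)\,\mathbb E_xh(X_{n-1})$, and

$$
\mathbb E_xh(X_\infty)=h(x)\prod_{n\ge1}(1-p_B\gamma_n^2).
$$

For $x\in(0,1)$ this vanishes if and only if $p_B\sum_n\gamma_n^2$ diverges. In that case $X_\infty$ is $\{0,1\}$-valued with mean $x$. Otherwise it lies in $(0,1)$ with positive probability.

The degenerate cases in (a) now follow from the observations after (6). □

## 3. Can the algorithm end in the trap?

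### 3.1. *It can if the steps are large...*

PROPOSITION 2. *Under* (3), *$\mathbb P_x(X_\infty=0)>0$ for all $x\in[0,1)$.*

PROOF. Let $Z_n:=x\prod_{k=1}^n(1-\gamma_k\mathbf 1_{B_k})$, the path followed when $A$ is never pulled. By (3), $\mathbb E_x\sum_nZ_n<+\infty$, so $\sum_nZ_n<+\infty$ a.s.

On the event $D:=\{U_{n+1}>Z_n\text{ for all }n\ge0\}$, induction gives $X_n=Z_n$ for all $n$. Hence $X_\infty=0$ a.s. on $D$. Since $(U_n)$ is independent of $(Z_n)$,

$$
\mathbb P_x(D)=\mathbb E_x\prod_{n\ge0}(1-Z_n).
$$

The product is a.s. positive, because $Z_n\le x<1$ and $\sum_nZ_n<+\infty$. □

### 3.2. *...but not if they are small.*

PROPOSITION 3. *Let $0\le p_B\le p_A\le1$ and $x\in(0,1]$. Under either* (4) *or* (5), *$\mathbb P_x(X_\infty=0)=0$.*

For $a\ge0$, set

$$
\varphi_n(a):=\mathbb E_x\Big(\frac1{a+X_n}\Big).
$$

This is finite, since $X_n\ge x\prod_{k\le n}(1-\gamma_k)>0$, and it is nonincreasing in $a$.

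LEMMA 1. *Let $p_B\le p_A$ and $x\in(0,1]$. For all $n\ge1$,*

$$
\varphi_n(a)\le\varphi_{n-1}(a)+\frac{\gamma_n^2}{a^2}\qquad(a>0),\tag{7}
$$

$$
\varphi_n(0)\le\Big(1+\frac{p_B\gamma_n}{1-\gamma_n}\Big)\varphi_{n-1}(0)-p_B\gamma_n\,\varphi_{n-1}(\gamma_n).\tag{8}
$$

PROOF OF LEMMA 1. Let $a\ge0$, and write $\gamma=\gamma_n$, $X=X_{n-1}$ and $Y=a+(1-\gamma)X$. By (6), the quantity $a+X$ moves down by $\gamma X$ to $Y$ with probability $p_B(1-X)$. It moves up by $\gamma(1-X)$ to $Y+\gamma$ with probability $p_AX$. Therefore

$$
\begin{aligned}
\mathbb E_x\Big(\frac1{a+X_n}\,\Big|\,\mathcal F_{n-1}\Big)-\frac1{a+X}
&=\gamma\,\frac{X(1-X)}{a+X}\Big(\frac{p_B}{Y}-\frac{p_A}{Y+\gamma}\Big)\\
&\le p_B\gamma\Big(\frac1Y-\frac1{Y+\gamma}\Big),
\end{aligned}\tag{9}
$$

where we used first $p_A\ge p_B$ and then $X(1-X)\le a+X$.

If $a>0$, the last bracket is at most $\gamma/a^2$, because $Y\ge a$. If $a=0$, it is at most $\frac1{(1-\gamma)X}-\frac1{\gamma+X}$. Taking expectations gives (7) and (8). □

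PROOF OF PROPOSITION 3. If $p_B=0$, then $X_\infty\ge x>0$. From now on, $p_B>0$.

*Step 1: the result under* (5). Suppose that $q:=\mathbb P_x(X_\infty=0)>0$. Summing (7) over the times $k\ge n$ and using bounded convergence, we get, for every $a>0$,

$$
\frac qa\le\mathbb E_x\Big(\frac1{a+X_\infty}\Big)\le\varphi_{n-1}(a)+\frac{r_n}{a^2}.
$$

Take $a=2r_n/q$. Since $a\ge\gamma_n$,

$$
\varphi_{n-1}(\gamma_n)\ge\varphi_{n-1}(a)\ge\frac{q^2}{4r_n}.\tag{10}
$$

Now set

$$
w_n:=\exp\Big(-p_B\sum_{k=1}^n\frac{\gamma_k}{1-\gamma_k}\Big),\qquad w_0:=1 .
$$

Multiplying (8) by $w_n$, and using $1+u\le e^u$ and (10), we obtain

$$
\frac{p_Bq^2}{4}\,\frac{\gamma_nw_n}{r_n}\le w_{n-1}\varphi_{n-1}(0)-w_n\varphi_n(0).
$$

The right-hand side telescopes and $\varphi_0(0)=1/x$, so

$$
q^2\sum_{n\ge1}\frac{\gamma_nw_n}{r_n}\le\frac4{p_Bx}.\tag{11}
$$

Finally, $\frac{\gamma_k}{1-\gamma_k}-\gamma_k=\frac{\gamma_k^2}{1-\gamma_k}$ is summable, so that $w_n\asymp e^{-p_B\Gamma_n}$. By (5), the series in (11) diverges, which is a contradiction.

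*Step 2:* (4) *implies* (5). Let $g(u):=ue^{-p_Bu}$, and choose $C$ such that $\gamma_k\le Cg(\Gamma_k)$ for all $k$. The function $g$ decreases on $[1/p_B,+\infty)$. Hence, as soon as $\Gamma_n\ge1/p_B$,

$$
\sum_{k>n}\gamma_k^2\le C\sum_{k>n}(\Gamma_k-\Gamma_{k-1})g(\Gamma_k)\le C\int_{\Gamma_n}^{\infty}g(u)\,du\le\frac{2C}{p_B}\,g(\Gamma_n).
$$

Thus $\sum_n\gamma_n^2<+\infty$ and $r_n\le2\gamma_n+\sum_{k>n}\gamma_k^2=O(\Gamma_ne^{-p_B\Gamma_n})$. The second series in (5) therefore dominates a positive multiple of $\sum_n\gamma_n/\Gamma_n$. This series diverges because its tails do not tend to $0$: for every $m$,

$$
\sum_{n=m+1}^N\frac{\gamma_n}{\Gamma_n}\ge1-\frac{\Gamma_m}{\Gamma_N}\longrightarrow1\qquad\text{as }N\to\infty.\qquad\square
$$

## 4. Further remarks

*The probability of failure.* The derivation of (11) did not use the divergence of the series in (5). So, whenever $0<p_B\le p_A$, $x\in(0,1]$ and $\sum_n\gamma_n^2<+\infty$,

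$$
\mathbb P_x(X_\infty=0)\le2\Big(p_B\,x\sum_{n\ge1}\frac{\gamma_nw_n}{r_n}\Big)^{-1/2}.
$$

This bound also applies to fallible step sequences.

*Rewards that depend on the past.* Suppose that (6) holds with $p_A$ and $p_B$ replaced by $\mathcal F_{n-1}$-measurable variables $\alpha_n,\beta_n\in[0,1]$, where $\beta_n\le\min(\alpha_n,p_B)$ for some constant $p_B\in[0,1]$. Then $(X_n)$ is still a submartingale, and the upper bound in (9) is unchanged. Proposition 3 therefore holds with the same proof.

*What is not settled here.* Corollary 1 gives an exact criterion only when $\sum_{k\ge n}\gamma_k^2=O(\gamma_n)$. We do not claim that (5) is necessary for infallibility with arbitrary steps.
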